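# Sharp stability of the Euler characteristic transform in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsh and Beers proved that the Euler characteristic transform (ECT) of a $C^2$ embedded graph changes by $O(\varepsilon^{1/3})$ when its points and edge lengths change by at most $\varepsilon$. We extend their theorem to finite CW complexes of any dimension $m$ and show that the optimal exponent is $1/(2m)$. For graphs we obtain the optimal rate $\varepsilon^{1/2}$ with explicit constants, and continuity at every rectifiable graph. The main tool is a stability estimate for Euler curves in the critical Sobolev norm $W^{m,p}$, $p>1$.

## 1. Introduction

Let $I=[0,1]$. Let $Z$ be a finite CW complex with vertex set $Z_0$ and fixed characteristic maps $\Phi_\sigma:I^{\dim\sigma}\to Z$. For a continuous map $f:Z\to\mathbb R^d$, put $f_\sigma=f\circ\Phi_\sigma$ and
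$$\mathrm{ECT}_f(v,t)=\chi\{z\in Z:\langle v,f(z)\rangle\le t\},$$
where $\chi$ is computed in singular homology. If $f$ is an embedding, this is the ECT of its image. As in [MB], we use the distance
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|=\sup_{v\in S^{d-1}}\int_{\mathbb R}|\mathrm{ECT}_f(v,t)-\mathrm{ECT}_g(v,t)|\,dt .$$

### Previous results

**Graphs.** Let $\dim Z=1$, and let $f,g$ be $C^2$ and of constant speed on each edge. Suppose that $\|f-g\|_\infty\le\varepsilon$ and that corresponding edge lengths differ by at most $\varepsilon$. The main theorem of Marsh and Beers [MB] bounds $\|\mathrm{ECT}_f-\mathrm{ECT}_g\|$ by a quantity of order $L(M\varepsilon)^{1/3}$ as $\varepsilon\to0$. Here $L$ is the total length of $f$, and $M>0$ bounds its curvature. No curvature bound is imposed on $g$. This is the best bound I know in this setting, and it is the one used in the recent paper [St].

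**Higher dimensions.** The bounds obtained from [ST, DG, G] depend on the size of a triangulation. For functions $h,k$ on a compact $m$-manifold, write $\chi_h(t)=\chi\{h\le t\}$. Perez [Pe] proved
$$\|\chi_h-\chi_k\|_1\le C\big(\|h\|_{W^{s,p}}+\|k\|_{W^{s,p}}\big)^{\alpha}\|h-k\|_\infty^{1-\alpha},\qquad s>m,\quad m/s<\alpha<1. \tag{1}$$
This requires control of more than $m$ derivatives of both functions. It rests on the bound $O(\delta^{-m/s})$ of [B] for the number of persistence bars longer than $\delta$, which is not integrable when $s=m$. For surfaces, [PPS] bounds the total bar length of a single function by its $W^{2,2}$ norm.

### New results

Call $f$ *admissible* if every $f_\sigma$ is of class $C^{\dim\sigma}$ on the closed cube. For cells of positive dimension put $\mathcal L_\sigma(f)=\|D^{\dim\sigma}f_\sigma\|_{L^2}$, using Euclidean norms on tensors. Define
$$\rho(f,g)=\max\Big(\|f-g\|_\infty,\ \max_\sigma|\mathcal L_\sigma(f)-\mathcal L_\sigma(g)|\Big).$$
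On an edge of constant speed, $\mathcal L_\sigma$ is the length. The metric of [MB] is therefore exactly the infimum of $\rho$ over constant-speed parametrisations.

**Theorem A.** Let $\dim Z=m\ge1$, and let $f,g$ be admissible. For each $v$ their ECTs are defined for almost every $t$, and the following hold.

1. For fixed $f$, $\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\to0$ as $\rho(f,g)\to0$.
2. If every $f_\sigma$ is of class $C^{\dim\sigma+1}$ and $\rho(f,g)\le1$, then
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\le C\rho(f,g)^{1/(2m)}.$$
The constant depends only on $m$, the number of cells and the norms $\|f_\sigma\|_{C^{\dim\sigma+1}}$.

Both statements are sharp for every $m$, already for $Z=I^m$ with its faces as cells:

3. There are smooth embeddings $f,g_i$ and $c>0$ with $0<\rho(f,g_i)\to0$ and $\|\mathrm{ECT}_f-\mathrm{ECT}_{g_i}\|\ge c\rho(f,g_i)^{1/(2m)}$.
4. There are smooth embeddings $f,g_i$, bounded in $C^m$, with $g_i\to f$ in $C^{m-1,\alpha}$ for all $\alpha<1$ but $\|\mathrm{ECT}_f-\mathrm{ECT}_{g_i}\|\ge1$.

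Part 4 explains the definition of $\mathcal L_\sigma$. Derivatives of lower order do not suffice. For $m\ge2$, volumes of cells do not suffice either, even with bounded curvature.

For graphs we can drop both smoothness and constant speed.

**Theorem B.** Let $\dim Z=1$. Let $f,g$ be continuous with rectifiable edges of lengths $L_\sigma$ and $L'_\sigma$. Suppose that $\|f-g\|_\infty\le\varepsilon$ and $L'_\sigma\le L_\sigma+\varepsilon$ for every edge.

1. For fixed $f$, $\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\to0$ as $\varepsilon\to0$, uniformly in $g$.
2. If each $L_\sigma>0$ and the unit tangent of $f_\sigma$ has finite total variation $K_\sigma$, then
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\le|Z_0|\varepsilon+3\sum_{\text{edges }\sigma}\Big(\sqrt{L_\sigma(K_\sigma+1)\varepsilon}+\varepsilon\Big).$$

The exponent $1/2$ is optimal, even for smooth embeddings of constant speed.

Under the hypotheses of [MB] we have $K_\sigma\le ML_\sigma$. So Theorem B improves their exponent to the optimal one in their own metric.

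Theorem A rests on the next estimate. For $h:I^m\to\mathbb R$ put
$$\chi_h^\circ(t)=\chi_h(t)-\chi(\{h\le t\}\cap\partial I^m),\qquad \omega_h(r)=\sup_{|x-y|_\infty\le r}|D^mh(x)-D^mh(y)|.$$

**Theorem C.** Let $m\ge1$ and $1<p<\infty$. For all $h,k\in C^m(I^m)$ and $0<r\le1$,
$$\|\chi_h-\chi_k\|_1+\|\chi^\circ_h-\chi^\circ_k\|_1\le C_{m,p}\Big(\|D^m(h-k)\|_p+r^{-m}\|h-k\|_1+\omega_h(r)\Big).$$
If $h\in C^s$ for an integer $s>m$, then $\omega_h(r)$ may be replaced by $r^{s-m}\|D^sh\|_p$, with a constant depending also on $s$.

Theorem C reaches the critical order $m$ that (1) excludes. On the cube it also gives, for $h,k\in C^s$,
$$\|\chi_h-\chi_k\|_1\le C\big(\|h\|_{W^{s,p}}+\|k\|_{W^{s,p}}\big)^{m/s}\|h-k\|_p^{1-m/s}. \tag{2}$$
This is (1) at its endpoint exponent, with $L^p$ in place of $L^\infty$.

The dependence on $m$ of the exponent in Theorem A comes from the boundaries of cells. It disappears on closed manifolds.

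**Corollary D.** Let $X$ be a closed Riemannian $m$-manifold, and put $\|f\|_{H^m}=\|(1+\Delta)^{m/2}f\|_2$ with $\Delta\ge0$. Let $f\in C^{2m}(X,\mathbb R^d)$ and $g\in C^m(X,\mathbb R^d)$. If $\|f-g\|_\infty\le\varepsilon\le1$ and $\|g\|_{H^m}\le\|f\|_{H^m}+\varepsilon$, then $\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\le C_{X,f}\sqrt\varepsilon$. The exponent is optimal.

Approximation by polynomials on small cubes is Yomdin's method [Y], used in multiscale form in [B]. The additional step here is a cancellation on half-open cubes, combined with two stopping times. It avoids the divergent sum over scales at the critical order. Standard Sobolev inequalities [AF] and the Bramble–Hilbert lemma [BS] are used without proof.

## 2. Polynomials of bounded degree

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$. Cubes are closed and axis-parallel. A cube $Q$ has side $\ell(Q)$, volume $|Q|$ and interior $Q^\circ$, and $\operatorname{avg}_Q$ denotes the mean over $Q$. A *face set* of $Q$ is a union of relatively open faces, where $Q^\circ$ and the vertices count as faces.

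We use the Euler characteristic $\chi_c$ of semialgebraic sets [vdD, Ch. 4]. It is additive on finite disjoint unions and equals $\chi$ on compact sets. It vanishes on half-open intervals. It also vanishes on a set if it vanishes on every fibre of a coordinate projection of that set. For a polynomial $S$ and a face set $A$, put
$$\chi_S^A(t)=\chi_c(A\cap\{S\le t\}).$$

For $Q=\prod[a_i,b_i]$, let $Q^+=\prod(a_i,b_i]$ and $Q^-=\prod[a_i,b_i)$. For either sign $\tau$,
$$\tau\,\partial_iS\ge0\text{ on }Q\text{ for some }i\quad\Longrightarrow\quad\chi_S^{Q^\tau}\equiv0. \tag{3}$$
Indeed, every line in direction $i$ meets $Q^\tau\cap\{S\le t\}$ in a half-open interval or not at all.

The next lemma is a standard interleaving argument; compare the $\chi$-averaging lemma of [CC].

**Lemma 1.** For $P,S\in\mathcal P_n$ and a face set $A$ of a cube $Q\subset\mathbb R^m$,
$$\|\chi_P^A-\chi_S^A\|_1\le C_{m,n}\|P-S\|_{L^\infty(Q)}.$$

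*Proof.* By inclusion–exclusion over closed faces and rescaling, it suffices to treat $A=Q=I^m$.

Hardt's theorem [BCR, Thm. 9.3.2] says that a continuous semialgebraic map is a trivial bundle over each piece of some finite semialgebraic partition of its target. Apply it to $(P,x)\mapsto(P,P(x))$ on $\mathcal P_n\times I^m$, and refine the partition to a cylindrical one. This gives $b=b(m,n)$ such that each $P:I^m\to\mathbb R$ is trivial over the complementary intervals of a set $T_P$ of at most $b$ points. So $\{P\le t\}$ is a deformation retract of $\{P\le t'\}$ whenever $[t,t']$ misses $T_P$.

Hardt's theorem also shows that the sets $\{P\le t\}\cap I^m$ have finitely many homeomorphism types. Enlarging $b$, we may assume $|\chi_P|\le b$.

Let $\delta=\|P-S\|_\infty$, and let $t$ be at distance more than $2\delta$ from $T_P\cup T_S$. In the chain
$$\{P\le t-2\delta\}\subset\{S\le t-\delta\}\subset\{P\le t\}\subset\{S\le t+\delta\},$$
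both composites of two consecutive inclusions are homotopy equivalences. The middle inclusion is therefore a homology isomorphism, and $\chi_P(t)=\chi_S(t-\delta)=\chi_S(t)$. The remaining values of $t$ have measure at most $8b\delta$, so the integral is at most $16b^2\delta$. ∎

## 3. The critical estimate

Fix $1<p<\infty$. For an $m$-dimensional cube $Q$, let $\|u\|_Q$ be the $W^{m,p}(I^m)$ norm of the pullback of $u$ under the rescaling $I^m\to Q$. For $m=0$ this means $|u|$. For $m\ge1$,
$$\|u\|_Q\asymp\operatorname{avg}_Q|u|+|Q|^{1-1/p}\|D^mu\|_{L^p(Q)}. \tag{4}$$
The Sobolev and trace inequalities give $\|u\|_{L^\infty(Q)}\le C\|u\|_Q$, and $\|u\|_F\le C\|u\|_Q$ for every closed face $F$.

**Proposition 2.** Let $n\ge m$ and $P\in\mathcal P_n$, and let $u$ be a polynomial of any degree. For every face set $A$ of a cube $Q\subset\mathbb R^m$,
$$\|\chi_{P+u}^A-\chi_P^A\|_1\le C_{m,n,p}\|u\|_Q.$$

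*Proof.* We use induction on $m$. For $m=0$ the left side is at most $|u|$. Let $m\ge1$, and rescale the cube to $Q_0=I^m$. Put $h=P+u$. By Lemma 1 we may assume $D^mu\not\equiv0$. Constants denoted by $C$ depend only on $m,n,p$.

**Step 0: notation.** From now on all cubes are dyadic subcubes of $Q_0$, and $\widehat Q$ is the parent of $Q$. Put
$$\mu(Q)=\int_Q|D^mu|,\qquad G(x)=\sup_{Q\ni x}\frac{\mu(Q)}{|Q|},\qquad\nu(Q)=|Q|^{1-1/p}\|G\|_{L^p(Q)}.$$
The maximal theorem gives $\nu(Q_0)\le C\|D^mu\|_p$. The definition of $G$ gives $G\ge|D^mu|$ and
$$\mu(Q)\le\nu(Q),\qquad\mu(\widehat Q)\le2^m\nu(Q),\qquad\nu(Q)\ge\mu(Q_0)|Q|>0. \tag{5}$$
If cubes $R\subset Q$ have disjoint interiors and total volume at most $\theta|Q|$, then Hölder's inequality gives
$$\sum_R\nu(R)\le\theta^{1-1/p}\nu(Q). \tag{6}$$

Let $\Pi_Q$ be the $L^2(Q)$-orthogonal projection onto $\mathcal P_{m-1}$, and put $P_Q=P+\Pi_Qu\in\mathcal P_n$. The Bramble–Hilbert lemma and the embedding $W^{m,1}(I^m)\subset L^\infty$ give
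$$\|h-P_Q\|_{L^\infty(Q)}+\ell(Q)\operatorname{avg}_Q|\nabla(h-P_Q)|\le C\mu(Q),\qquad\|h-P_Q\|_Q\le C\nu(Q). \tag{7}$$
For $R\subset Q$ we have $P_R-P_Q=\Pi_R(h-P_Q)$. The projection $\Pi_R$ fixes constants and is bounded on $L^1(R)$. Poincaré's inequality and equivalence of norms on $\mathcal P_{m-1}$ therefore give
$$\|\nabla(P_R-P_Q)\|_{L^\infty(R)}\le C_1\operatorname{avg}_R|\nabla(h-P_Q)|. \tag{8}$$

Define
$$e(Q)=\|\chi_h^{Q^\circ}-\chi_{P_Q}^{Q^\circ}\|_1.$$
We will show that $e(Q)\le C\nu(Q)$.

**Step 1: comparison and tiling.** Let $A$ be a face set of $Q$ containing $Q^\circ$, and let $S\in\mathcal P_n$. Then
$$\Big|\,\|\chi_h^A-\chi_S^A\|_1-e(Q)\Big|\le C\big(\nu(Q)+\|h-S\|_{L^\infty(Q)}\big). \tag{9}$$
To see this, first replace $S$ by $P_Q$, using Lemma 1 and (7). Each proper face in $A$ then contributes at most $C\nu(Q)$, by the induction hypothesis, the trace inequality and (7).

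*Tiling rule.* Let a finite family $\mathcal R$ of cubes tile $Q$. Fix a sign $\tau$, an index $i$ and $a\ge0$. Suppose that every $R\in\mathcal R\cup\{Q\}$ has a polynomial $S_R\in\mathcal P_n$ with
$$\tau\partial_iS_R\ge0\text{ on }R,\qquad\|h-S_R\|_{L^\infty(R)}\le a\,\nu(R).$$
Then
$$e(Q)\le\sum_{R\in\mathcal R}e(R)+C(1+a)\nu(Q). \tag{10}$$
Indeed, by (3) and (9), $e(R)$ differs from $\|\chi_h^{R^\tau}\|_1$ by at most $C(1+a)\nu(R)$ for each of these cubes. The sets $R^\tau$, $R\in\mathcal R$, partition $Q^\tau$. Additivity and (6) now give (10).

**Step 2: small cubes.** Let $T$ be the Taylor polynomial of $h$ of degree $m$ at the centre of $Q$. Apply Lemma 1 with degree bound $\max(m,\deg h)$. This gives a constant $c_h$, depending on $h$, such that
$$\|h-T\|_{L^\infty(Q)}+\|\chi_h^{Q^\circ}-\chi_T^{Q^\circ}\|_1\le c_h\,\ell(Q)^{m+1}.$$
By (5), there is $J$ such that the right side is at most $\nu(Q)$ whenever $\ell(Q)\le2^{-J}$. Call these cubes *small*. By (9),
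$$e(Q)\le C_2\nu(Q)\quad\text{for small }Q. \tag{11}$$
Although $J$ depends on $P$ and $u$, the constant $C_2$ does not.

**Step 3: non-flat cubes.** Call $Q$ *flat* if $\operatorname{osc}_Qh\le\Gamma\mu(Q)$, where $\operatorname{osc}=\max-\min$. We claim that $\Gamma$ and $B$ can be chosen, depending only on $m,n,p$, with the following property. Every non-flat $Q$ contains a finite family $\mathcal B$ of proper subcubes such that
$$\sum_{R\in\mathcal B}\nu(R)\le\tfrac12\nu(Q),\qquad e(Q)\le\sum_{R\in\mathcal B}e(R)+B\nu(Q). \tag{12}$$

We first fix three constants that do not depend on $\Gamma$.

- Define $\theta$ by $(2\theta)^{1-1/p}=1/2$.
- Choose $\lambda>0$ so that $|\{x\in I^m:|q(x)|\le2\lambda\}|\le\theta$ for all $q\in\mathcal P_n$ with $\max_{I^m}|q|=1$. This is possible because these polynomials form a compact set and each has a null zero set.
- Choose a power of two $N\ge2$ so that every such $q$ oscillates by at most $\lambda$ on each subcube of side $1/N$.

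Let $Q$ be non-flat. Choose $i$ maximising $\Lambda=\|\partial_iP_Q\|_{L^\infty(Q)}$. By (7),
$$\Gamma\mu(Q)<\operatorname{osc}_Qh\le m\ell(Q)\Lambda+C\mu(Q).$$
For large $\Gamma$ this gives $\Lambda>0$ and, by (7) again,
$$\operatorname{avg}_Q|\nabla(h-P_Q)|\le C\Lambda/\Gamma .$$

Call $R\subset Q$ *rough* if $C_1\operatorname{avg}_R|\nabla(h-P_Q)|>\lambda\Lambda$. Rough cubes with disjoint interiors have total volume at most $C|Q|/(\lambda\Gamma)$. Fix $\Gamma$ so large that this is less than $\min(\theta,N^{-m})|Q|$.

Divide $Q$ into $N^m$ equal cubes $Q'$. None of them is rough. Apply (9) with $S=P_Q$ to $Q^+$ and to each $(Q')^+$. With additivity, (6) and (7), this gives
$$e(Q)\le\sum_{Q'}e(Q')+CN^m\nu(Q). \tag{13}$$

Call $Q'$ *bad* if $|\partial_iP_Q|<\lambda\Lambda$ somewhere on it. Then $|\partial_iP_Q|\le2\lambda\Lambda$ on all of $Q'$. So the bad cubes have total volume at most $\theta|Q|$.

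If $Q'$ is not bad, then $\tau\partial_iP_Q\ge\lambda\Lambda$ on $Q'$ for some sign $\tau$. By (8), $\tau\partial_iP_R\ge0$ on every non-rough $R\subset Q'$. Tile $Q'$ by the maximal cubes $R$ among its proper subcubes that are rough or small. This tiling is finite, and each parent $\widehat R\subset Q'$ is non-rough.

By (5) and (7), the tiling rule applies with $S_{Q'}=P_{Q'}$, $S_R=P_{\widehat R}$ and $a=C$. The non-rough tiles are small, so (11) and (6) bound their contribution. We obtain
$$e(Q')\le\sum_{\text{rough tiles }R}e(R)+C\nu(Q'). \tag{14}$$

Let $\mathcal B$ consist of the bad cubes and all these rough tiles. They have disjoint interiors and total volume at most $2\theta|Q|$. Now (6), (13) and (14) prove (12).

**Step 4: flat cubes.** Let $Q$ be flat and not small. Tile it by the maximal subcubes $R$ that are non-flat or small. Each tile is proper and has a flat parent, so
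$$\operatorname{osc}_Rh\le\Gamma\mu(\widehat R)\le2^m\Gamma\nu(R).$$
Also $\operatorname{osc}_Qh\le\Gamma\nu(Q)$. The tiling rule therefore applies with constant polynomials and $a=2^m\Gamma$. After enlarging $B$,
$$e(Q)\le\sum_Re(R)+B\nu(Q),\qquad\text{with every $R$ non-flat or small.} \tag{15}$$

**Step 5: conclusion.** Let $H=\max(C_2,3B)$. We claim that $e(Q)\le H\nu(Q)$ if $Q$ is small or non-flat, and that $e(Q)\le(H+B)\nu(Q)$ otherwise.

For small cubes this is (11). For the finitely many other cubes, use induction on the side length. The flat case follows from (15) and (6). The non-flat case follows from (12), because $\frac12(H+B)+B\le H$.

Thus $e(Q_0)\le C\|D^mu\|_p$. Now (9) with $S=P$ proves the proposition for $A=Q_0^\circ$. Proper faces are covered by the induction hypothesis on $m$ and the trace inequality. ∎

## 4. Proof of Theorem C

For $h\in C^1(I^m)$, call $t$ *regular* if at each $x$ with $h(x)=t$ there is an index $i$ with $0<x_i<1$ and $\partial_ih(x)\ne0$. If $h\in C^m$, Sard's theorem applied to each face shows that almost every $t$ is regular.

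**Lemma 3.** Let $t$ be regular for $h$, and let $k$ be sufficiently $C^1$-close to $h$. Then a homeomorphism of $I^m$ preserving every face maps $\{h\le t\}$ onto $\{k\le t\}$.

*Proof.* Let $\Sigma=\{h=t\}$. If $\Sigma$ is empty, the two sets coincide. Otherwise take polynomials $q_i$ uniformly close to $\partial_ih$, and put $\xi=\sum x_i(1-x_i)q_i\partial_i$. The flow $\varphi_s$ of $\xi$ preserves every face, and $\xi h>0$ near $\Sigma$.

For small $a$, the map $(x,s)\mapsto\varphi_s(x)$ is thus a homeomorphism from $\Sigma\times[-a,a]$ onto a neighbourhood of $\Sigma$ on which $\xi h>0$. If $k$ is close to $h$, then $k-t$ has the same sign as $h-t$ outside the image of $\Sigma\times(-a,a)$. Along each flow segment it increases strictly and vanishes at a single time $s(x)\in(-a,a)$, which is continuous in $x$. Reparametrise each segment piecewise linearly, fixing its ends and sending $0$ to $s(x)$. ∎

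Polynomials are dense in $C^m(I^m)$. So Lemma 3 has two consequences for $h\in C^m$.

- For regular $t$, the pair $(\{h\le t\},\{h\le t\}\cap\partial I^m)$ is homeomorphic to a compact semialgebraic pair, hence to a finite simplicial pair.
- If polynomials $h_j$ converge to $h$ in $C^m$, then $\chi_{h_j}\to\chi_h$ and $\chi^\circ_{h_j}\to\chi^\circ_h$ almost everywhere.

By Fatou's lemma, it suffices to prove Theorem C for polynomials $h,k$. For its last assertion, approximate $h$ in $C^s$. For polynomials, $\chi_h$ and $\chi_h^\circ$ are $\chi_h^A$, with $A$ the closed and the open unit cube respectively.

Divide $I^m$ into $N^m$ equal cubes $Q$, where $N=\lceil1/r\rceil$. The set $A$ is a disjoint union of face sets, one for each $Q$. Choose polynomials $S_Q$ of bounded degree, and use Proposition 2 to compare both $h$ and $k$ with $S_Q$. This gives
$$\|\chi_h^A-\chi_k^A\|_1\le C\sum_Q\big(\|h-k\|_Q+\|h-S_Q\|_Q\big).$$
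By (4) and Hölder's inequality,
$$\sum_Q\|h-k\|_Q\le C\big(N^m\|h-k\|_1+\|D^m(h-k)\|_p\big).$$

If $S_Q$ is the Taylor polynomial of $h$ of degree $m$ at the centre of $Q$, then $\|h-S_Q\|_Q\le CN^{-m}\omega_h(r)$. This proves the first assertion.

For the second, the Bramble–Hilbert lemma gives $S_Q\in\mathcal P_{s-1}$ with
$$\|h-S_Q\|_Q\le CN^{m-s}|Q|^{1-1/p}\|D^sh\|_{L^p(Q)}.$$
Sum these bounds using Hölder's inequality. ∎

To deduce (2), put $w=h-k$ and use the interpolation inequality $\|D^mw\|_p\le C(r^{-m}\|w\|_p+r^{s-m}\|D^sw\|_p)$. Then take $r^s=\|w\|_p/(\|h\|_{W^{s,p}}+\|k\|_{W^{s,p}})$.

## 5. Proofs of Theorem A and Corollary D

### Reduction to cells

Fix $v$ and put $h_\sigma=\langle v,f_\sigma\rangle$. Let $t$ be regular for every $h_\sigma$. The sublevel set in $Z$ is built cell by cell, by attaching $\{h_\sigma\le t\}$ along its intersection with the boundary of the cube. These are finite simplicial pairs by Section 4. Excision and the long exact sequence of a pair show that the homology of the sublevel set is finitely generated, and that
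$$\mathrm{ECT}_f(v,t)=\sum_{z\in Z_0}\mathbf 1[\langle v,f(z)\rangle\le t]+\sum_{\dim\sigma\ge1}\chi^\circ_{h_\sigma}(t). \tag{16}$$

Let $\rho(f,g)\le\varepsilon\le1$. Each vertex contributes at most $\varepsilon$ to the ECT distance. Fix a cell $\sigma$ of dimension $j\ge1$, and put
$$F=D^jf_\sigma,\qquad w=g_\sigma-f_\sigma,\qquad y=\|D^jw\|_2.$$
By Theorem C with $p=2$, this cell contributes at most
$$C\big(y+r^{-j}\varepsilon+\omega_{f_\sigma}(r)\big), \tag{17}$$
uniformly in $v$. Here $\omega_{f_\sigma}$ is the modulus of continuity of $F$.

To bound $y$, expand the square:
$$y^2=\mathcal L_\sigma(g)^2-\mathcal L_\sigma(f)^2-2\langle F,D^jw\rangle_{L^2}.$$
Let $\Psi$ be a smooth tensor field with compact support in the open cube. Integrating by parts $j$ times gives
$$|\langle F,D^jw\rangle|\le\|F-\Psi\|_2\,y+C\varepsilon\|D^j\Psi\|_1.$$
Absorbing the term that is linear in $y$, we obtain
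$$y^2\le C\Big(\|F-\Psi\|_2^2+\varepsilon\big(1+\|F\|_2+\|D^j\Psi\|_1\big)\Big). \tag{18}$$

### Part 1

The fields $\Psi$ are dense in $L^2$. So (18) shows that $y\to0$ as $\varepsilon\to0$, uniformly in $g$. In (17), let $\varepsilon\to0$ and then $r\to0$.

### Part 2

Now $F$ is $C^1$, and constants may depend on $\|F\|_{C^1}$. Let $0<a\le1$. Set $F$ to zero within distance $a$ of the boundary, and mollify at radius $a/2$ to obtain $\Psi$.

At distance more than $2a$ from the boundary, $|F-\Psi|\le Ca$ and $|D^j\Psi|\le Ca^{1-j}$. The remaining layer has volume at most $Ca$, and there $|F-\Psi|\le C$ and $|D^j\Psi|\le Ca^{-j}$. Hence (18) gives
$$y^2\le C(a+\varepsilon a^{1-j}).$$

Taking $a=\varepsilon^{1/j}$ yields $y\le C\varepsilon^{1/(2j)}$. With $r=\varepsilon^{1/(j+1)}$, the other terms of (17) are at most $C\varepsilon^{1/(j+1)}$. Since $j+1\le2j\le2m$, part 2 follows.

### Parts 3 and 4

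Fix a smooth radial bump $\phi\ge0$ supported in $(0,1)^m$. Choose it with maximum $1$, and so that $\{\phi\ge s\}$ is a ball for $0<s<1$. For $\lambda>0$ put
$$c_{\lambda,N}(x)=-\lambda N^{-m}\sum_{z\in\{0,\dots,N-1\}^m}\phi(Nx-z).$$
Then $\|D^mc_{\lambda,N}\|_2=\lambda\|D^m\phi\|_2$. For $-\lambda N^{-m}<t<0$, the set $\{c_{\lambda,N}\le t\}$ consists of $N^m$ disjoint balls. So if the last coordinate of $f$ is $0$ and that of $g$ is $c_{\lambda,N}$, then
$$\|\mathrm{ECT}_f-\mathrm{ECT}_g\|\ge\lambda. \tag{19}$$
Part 4 follows by taking $f(x)=(x,0)$ and $g_N(x)=(x,c_{1,N}(x))$.

For part 3, let $f(x)=(x,x_1^m/m!,0)\in\mathbb R^{m+2}$. Choose a smooth $\beta$ on $[0,\infty)$ that equals $s^{m-1}/(m-1)!$ near $s=0$ and vanishes for $s\ge1$. Choose $\psi\in C_c^\infty((0,1)^{m-1})$ with integral $1$, taking $\psi=1$ if $m=1$. For $0<a<1$ put
$$b(x)=\kappa a^m\beta(x_1/a)\,\psi(x_2,\dots,x_m).$$
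Then $\int\partial_1^mb=-\kappa a$ and $\|D^mb\|_2^2\le C\kappa^2a$. For a small fixed $\kappa>0$ it follows that
$$\|D^m(x_1^m/m!+b)\|_2^2=1-\eta,\qquad\kappa a\le\eta\le2\kappa a.$$

Let $\lambda=\sqrt\eta/\|D^m\phi\|_2$ and $N\ge1/a$, and put
$$g(x)=\big(x,\ x_1^m/m!+b(x),\ c_{\lambda,N}(x)\big).$$
On the top cell, $\mathcal L_\sigma(g)=\mathcal L_\sigma(f)$ by the choice of $\lambda$. If $m\ge2$, then $g=f$ on $\partial I^m$, so the same equality holds on all other cells of positive dimension. Thus $0<\rho(f,g)=\|f-g\|_\infty\le Ca^m$. By (19), the ECT distance is at least $c\sqrt a$. Letting $a\to0$ proves part 3. ∎

### Proof of Corollary D

Put $w=g-f$. Then
$$\|w\|_{H^m}^2=\|g\|_{H^m}^2-\|f\|_{H^m}^2-2\langle(1+\Delta)^mf,w\rangle_{L^2}\le C\varepsilon.$$

Take a smooth triangulation of $X$. Cut each $m$-simplex into the regions on which one barycentric coordinate $x_i$ is largest. The ratios $x_l/x_i$, $l\ne i$, identify each region diffeomorphically with $I^m$. These cubes and their faces form a CW structure on $X$.

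By the trace inequality, $\|D^jw_\sigma\|_2\le C\sqrt\varepsilon$ on each $j$-cell. Apply (16) and Theorem C with $p=2$, $s=2m$ and $r=\varepsilon^{1/(2m)}$. The remaining terms are at most $C\varepsilon^{1-j/(2m)}\le C\sqrt\varepsilon$.

For optimality, let $\iota$ be a smooth embedding of $X$. Take $f=(\iota,0)$ and $g=(\iota,c_{\lambda,N})$, with the bumps placed in a coordinate cube. Since $\|g\|_{H^m}^2-\|f\|_{H^m}^2\le C\lambda^2$, the hypotheses hold with $\varepsilon=C\lambda^2$ for small $\lambda$ and large $N$. Now use (19). ∎

## 6. Proof of Theorem B

For a continuous $h:I\to\mathbb R$ of bounded variation, let $N_h(t)=\#h^{-1}(t)$. Banach's theorem [Ba] states that $\int N_h\,dt$ is the total variation of $h$.

Fix $v$ and put $h_\sigma=\langle v,f_\sigma\rangle$. For almost every $t$, all $N_{h_\sigma}(t)$ are finite, and $t$ is neither a vertex value nor one of the countably many local extreme values. The sublevel set is then a finite graph. Its vertices are the crossing points, each of degree one, and the vertices of $Z$ below level $t$. Counting edges by degrees gives
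$$\mathrm{ECT}_f(v,t)=\frac12\sum_\sigma N_{h_\sigma}(t)+\sum_{z\in Z_0}\Big(1-\frac{\deg z}2\Big)\mathbf 1[\langle v,f(z)\rangle\le t]. \tag{20}$$
When $f$ is replaced by $g$, the last sum changes in $L^1$ by at most $(|Z_0|+\#\text{edges})\varepsilon$.

Fix an edge and drop the index $\sigma$. Write $h=\langle v,f\rangle$ and $k=\langle v,g\rangle$. Partition $I$ into at most $n$ intervals, and let $\Delta_i$ denote the increment over the $i$-th one. Put $c_f=\sum|\Delta_if|$ and $c_g=\sum|\Delta_ig|$. We claim that
$$\|N_h-N_k\|_1\le\sqrt{L^2-c_f^2}+\sqrt{L'^2-c_g^2}+2n\varepsilon. \tag{21}$$

Let $N_h^*(t)$ count the intervals of the partition for which $t$ lies strictly between the two endpoint values of $h$. Then $N_h^*\le N_h$ and $\|N_h^*-N_k^*\|_1\le2n\varepsilon$.

Let $V_i$ be the variation of $h$ on the $i$-th interval, and $\ell_i$ the length of $f$ there. As in [MB], Minkowski's inequality gives $V_i^2+|\Delta_if|^2-|\Delta_ih|^2\le\ell_i^2$. Since $(V_i-|\Delta_ih|)^2\le V_i^2-|\Delta_ih|^2$, we get
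$$\|N_h-N_h^*\|_1=\sum_i(V_i-|\Delta_ih|)\le\sum_i\sqrt{\ell_i^2-|\Delta_if|^2}\le\sqrt{L^2-c_f^2}.$$
The last step is the Cauchy–Schwarz inequality. The same argument applies to $k$, and (21) follows.

**Part 1.** We have $c_g\ge c_f-2n\varepsilon$ and $L'\le L+\varepsilon$. For a fixed partition, the upper limit of the right side of (21) as $\varepsilon\to0$ is therefore at most $2\sqrt{L^2-c_f^2}$, uniformly in $g$ and $v$. By the definition of length, a suitable partition makes this arbitrarily small.

**Part 2.** Let $T$ be the unit tangent of $f$, as a function of arc length. Cut $f$ into at most $n$ arcs so that $T$ has variation at most $K/n$ on the interior of each. Let $u_i$ be a value of $T$ on the interior of the $i$-th arc. Since $\langle u_i,T\rangle=1-\frac12|T-u_i|^2$,
$$c_f\ge\sum_i\langle u_i,\Delta_if\rangle\ge L-\frac{LK^2}{2n^2}.$$
Also $\sum|u_{i+1}-u_i|\le K$. Summation by parts gives the following Fáry-type bound (compare [CE]):
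$$c_g\ge\sum_i\langle u_i,\Delta_ig\rangle\ge L-\frac{LK^2}{2n^2}-(K+2)\varepsilon.$$

Since $L^2-c^2\le2L(L-c)$ for every real $c$,
$$L^2-c_f^2\le\frac{L^2K^2}{n^2},\qquad L'^2-c_g^2\le\frac{L^2K^2}{n^2}+2L(K+3)\varepsilon+\varepsilon^2.$$
Take $n=\lfloor\sqrt{LK/\varepsilon}\rfloor+1$ in (21). Then
$$\tfrac12\|N_h-N_k\|_1\le\Big(2\sqrt K+\sqrt{(K+3)/2}\Big)\sqrt{L\varepsilon}+\tfrac32\varepsilon\le3\sqrt{L(K+1)\varepsilon}+\tfrac32\varepsilon.$$
Together with (20), this proves the bound.

**Optimality.** Compare the segment $f(x)=(x,0,0)$ with the helix
$$g(x)=(x,a\cos2\pi qx,a\sin2\pi qx),\qquad a=\frac{\sqrt\varepsilon}{2\pi q},$$
where the integer $q$ is so large that $a\le\varepsilon$. Both are smooth embeddings of constant speed, with lengths $1$ and $\sqrt{1+\varepsilon}$. In direction $e_2$ and for $-a<t<0$, their Euler characteristics are $0$ and $q$. The ECT distance is therefore at least $qa=\sqrt\varepsilon/(2\pi)$. ∎

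**Scope.** For $m\ge2$, the distance $\rho$ depends on the parametrisations of the cells, and the constants are not explicit. I do not know whether Theorem C holds for $p=1$ when $m\ge2$.
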